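\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\rt}{\mathsf{RT}}
\newcommand{\hind}{\mathsf{HT}}
\newcommand{\zfa}{\mathsf{ZFA}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\fdf}{\mathrm{Fin}=\mathrm{D}\text{-}\mathrm{Fin}}
\newcommand{\bpi}{\mathsf{BPI}}
\newcommand{\kl}{\mathsf{KL}}
\newcommand{\kw}{\mathsf{KW}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

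\title[The dimension of Ramsey's theorem and weak choice]{The dimension of Ramsey's theorem in the\\ hierarchy of choice principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rt^n$ be Ramsey's theorem for colourings of the $n$-element subsets of an arbitrary infinite set. We prove that $\rt^n$ does not imply $\rt^{n+1}$ in $\zf$, for any $n\geq2$, even if the Boolean Prime Ideal theorem is assumed. Under the Kinna--Wagner principle the hierarchy collapses, and it does so exactly at $n=3$. The latter result comes from a model, built with Sacks reals, that has an infinite Dedekind-finite set of reals and satisfies every Ramsey-like statement compatible with the existence of such a set. We give a finite criterion that recognizes these statements. For colourings of $n$-element sets, the threshold is $(n-1)!$ colours.
\end{abstract}

\maketitle

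\section{Introduction}

Ramsey's theorem~\cite{ramsey} says that, whenever the $n$-element subsets of $\mathbb N$ are divided into two classes, some infinite set has all of its $n$-element subsets in one class. This is a theorem of $\zf$. The version for arbitrary infinite sets is not, as Kleinberg~\cite{kleinberg} showed, and so each dimension $n\geq 2$ gives rise to a weak form of the Axiom of Choice.

\begin{definition}
For positive integers $n,k,\ell$, let $\rt^n(k,\ell)$ be the statement that, for every infinite set $X$ and every colouring $c:[X]^n\longrightarrow k$, there is an infinite $Y\subseteq X$ such that $c$ takes at most $\ell$ values on $[Y]^n$. We write $\rt^n$ for $\rt^n(2,1)$.
\end{definition}

In the catalogue of Howard and Rubin~\cite{howard-rubin}, $\rt^2$ is Form 17 and $(\forall n)\rt^n$ is Form 325. Blass~\cite{blass-rt} located $\rt^2$ among the classical choice principles. Fern\'andez-Bret\'on~\cite{fb} did the same for a version $\hind$ of Hindman's theorem, and compared it with each $\rt^n$. This leaves the problem of comparing the $\rt^n$ with one another. Forster and Truss~\cite[Lemma 2.2 and Theorem 2.3]{forster-truss} proved that the number of colours is immaterial and that $\rt^{n+1}$ implies $\rt^n$. The usual proof in the opposite direction thins out the given set infinitely many times, and so is not available in $\zf$. Later accounts (\cite[Sec.~3.4]{fb}, \cite[Fact 3.1]{bgm}) record only the downward implications. As far as we know, it has remained open whether any of them can be reversed, and in particular whether Form 17 implies Form 325. We show that none can. (The other principles are defined in Sec.~\ref{basic}, and all independence results assume that $\zf$ is consistent.)

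\begin{theorem}\label{main-strict}
Let $n\geq2$. It is consistent with $\zf+\bpi+\textup{Form 82}+\rt^n$ that there are an infinite set $X$ and a colouring $c:[X]^{n+1}\longrightarrow\omega$ such that $c$ takes every value on $[Y]^{n+1}$ for every infinite $Y\subseteq X$. In particular, $\rt^n$ does not imply $\rt^{n+1}$, nor any $\rt^{n+1}(k,\ell)$ with $\ell<k$.
\end{theorem}

Thus the Boolean Prime Ideal theorem $\bpi$ does not make the hierarchy collapse at any level. At the other extreme, $\hind$ makes it collapse at $n=2$, since $\hind\wedge\rt^2$ is equivalent to the statement $\fdf$ that all Dedekind-finite sets are finite~\cite[Proposition 2.3]{fb}. The Kinna--Wagner principle $\kw$ makes it collapse at $n=3$ and no earlier. The relevant dividing line is Form 13, which is $\fdf$ for sets of reals.

\begin{theorem}\label{main-kw}\hfill
\begin{enumerate}
\item In $\zf$, $\rt^3$ implies Form 13. In $\zf+\kw$, each $\rt^n$ with $n\geq3$ is equivalent to $\fdf$.
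\item The theory $\zf+\bpi+\kw+\rt^2$ proves neither Form 13 nor $\rt^3$.
\item $\rt^n(k,\ell)$ implies Form 13 in $\zf$ if and only if $\ell<\min\{k,(n-1)!\}$.
\end{enumerate}
\end{theorem}

This is a special case of a classification. A \emph{Ramsey-like statement} is one of the form ``every infinite structure satisfying $\varphi$ has an infinite substructure satisfying $\psi$'', where $\varphi,\psi$ are universal sentences in a finite relational language. Examples are the $\rt^n(k,\ell)$, the chain--antichain principle, and the rainbow Ramsey theorem in each dimension.

\begin{theorem}\label{main-max}
There is a model $\mathcal M$ of $\zf+\bpi+\kw$, containing an infinite Dedekind-finite set of reals, such that every Ramsey-like statement either
\begin{enumerate}
\item holds in $\mathcal M$, or
\item implies Form 13 in $\zf$, and $\fdf$ in $\zf+\kw$.
\end{enumerate}
There is an algorithm that decides which alternative occurs.
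\end{theorem}

In particular, the Ramsey-like statements that individually fail to imply Form 13 do not imply it jointly either. The model $\mathcal M$ is defined just like Cohen's basic model, with Sacks reals in place of Cohen reals. This change is essential, since even $\rt^2$ fails in Cohen's model~\cite{blass-rt}.

\begin{figure}
\[
\xymatrix@R=14pt{
 & \fdf\ar@{=>}[dl]\ar@{=>}[dr] & \\
\text{Form 325}\ar@{=>}[d] & & \hind\ar@{=>}[dd] \\
\vdots\ar@{=>}[d] & & \\
\rt^3\ar@{=>}[d]\ar@{=>}[r] & \text{Form 13} & \hind_3(2)\ar@{=>}[l]\ar@{=>}[dl] \\
\rt^2\ar@{=>}[d]\ar@{=>}[r] & \hind_2(2) & \\
\kl & &
}
\]
\caption{Implications provable in $\zf$. We prove the two arrows into Form 13, that $\rt^2$ does not imply Form 13, and that no arrow between Form 325 and $\rt^2$ is reversible.}
\label{diagram}
\end{figure}

The separation of dimensions for a single set, rather than for all sets at once, is treated by Brot, Cao and Fern\'andez-Bret\'on~\cite[Sec.~4]{bcf}, and the idea of placing a random hypergraph on the atoms comes from there. That idea is not enough for Theorem~\ref{main-strict}, for a reason explained in Sec.~\ref{zfa-models}. Theorems~\ref{main-kw} and~\ref{main-max} have counterparts in reverse mathematics, which suggested their form. There Ramsey's theorem also stabilizes exactly at triples~\cite{jockusch,seetapun-slaman}, Cholak and Patey~\cite{cholak-patey} found thresholds given by the Catalan numbers, and Patey~\cite{patey} introduced Ramsey-like theorems and identified the strongest ones that do not code the halting problem. Our proofs do not use those results. The number $(n-1)!$ comes from Blass's partition theorem for perfect sets~\cite{blass-perfect}, which is our main combinatorial tool.

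Sec.~\ref{basic} contains the $\zf$ results on Dedekind-finite sets of binary sequences. In Sec.~\ref{zfa-models} we prove Theorem~\ref{main-strict} by means of permutation models. Sec.~\ref{sacks} constructs and analyses $\mathcal M$, and Sec.~\ref{ramsey-like} deduces Theorems~\ref{main-kw} and~\ref{main-max}. In Sec.~\ref{boolean} we show that, under $\kw$, Hindman's theorem for a bounded number of summands also collapses exactly at three. Fig.~\ref{diagram} summarizes the implications.

\section{Some basic results}\label{basic}

A set is \emph{Dedekind-infinite} if $\omega$ injects into it, and \emph{Dedekind-finite} otherwise. We use the following principles, numbered as in~\cite{howard-rubin}.
\begin{enumerate}
\item $\fdf$ (Form 9): all infinite sets are Dedekind-infinite.
\item Form 13: all infinite subsets of $\mathbb R$ (equivalently, of $2^\omega$) are Dedekind-infinite.
\item Form 82: the powerset of an infinite set is Dedekind-infinite.
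\item $\bpi$ (Form 14): each nontrivial Boolean algebra has a prime ideal.
\item $\kw$ (Form 15): each set injects into $2^\alpha$ for some ordinal $\alpha$.
\item $\kl$ (Form 10): countable families of nonempty finite sets have choice functions.
\end{enumerate}
The forms of Hindman's theorem are defined in Sec.~\ref{boolean}. Since Ramsey's theorem for $\omega$ is provable in $\zf$, $\fdf$ implies every $\rt^n(k,\ell)$. Everything in this section is proved in $\zf$.

\begin{lemma}\label{fibres}
Let $f$ be a function on an infinite, linearly orderable set $X$. Then $f$ is constant or injective on some infinite subset of $X$. If $X$ is Dedekind-finite and $f$ takes ordinal values, then $f$ is constant on some infinite subset.
\end{lemma}

\begin{proof}
If $f$ has an infinite fibre, take that fibre. Otherwise there are infinitely many fibres, and we take the least element of each. The second claim follows because an infinite set that injects into the ordinals is Dedekind-infinite.
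\end{proof}

Order $2^\alpha$ lexicographically. For distinct $x,y\in2^\alpha$, let $\Delta(x,y)$ be the least ordinal at which they differ, and let $x\wedge y=x\rest\Delta(x,y)$ be their \emph{meet}. For $s,t\in2^{<\alpha}$, write $s\prec t$ if $s$ is shorter than $t$, or if they have the same length and $s$ is lexicographically smaller. We regard each subset of $2^\alpha$ as a structure in the language $\{<,D\}$, where
\[
D(x,y,z,w)\iff x\neq y,\ z\neq w\text{ and }x\wedge y\prec z\wedge w.
\]
Let $F=\{x_0<\cdots<x_{m-1}\}\subseteq2^\alpha$ and put $s_i=x_i\wedge x_{i+1}$. For $i<j$, all of $x_i,\ldots,x_j$ extend $x_i\wedge x_j$, and their next digit changes from $0$ to $1$ exactly once. So $x_i\wedge x_j$ equals exactly one of $s_i,\ldots,s_{j-1}$ and is shorter than the others. It follows that the $s_i$ are distinct, and that their order under $\prec$ determines the isomorphism type of $F$.

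\begin{definition}
The \emph{pattern} of $F$ is the linear order on $\{0,\ldots,m-2\}$ in which $i$ precedes $j$ if $s_i\prec s_j$.
\end{definition}

There are thus $(m-1)!$ possible patterns for an $m$-element set. These are the patterns of~\cite{blass-perfect}, with a convention to break ties.

\begin{lemma}\label{splitting}
Let $X\subseteq2^\alpha$ be infinite and Dedekind-finite. There are an infinite $Z\subseteq X$ and a limit ordinal $\lambda\leq\alpha$ such that $\Delta(x,y)<\lambda$ for all distinct $x,y\in Z$, and such that the following hold for every infinite $W\subseteq Z$ and every $\beta<\lambda$.
\begin{enumerate}[(a)]
\item The map $x\longmapsto x\rest\beta$ is constant on an infinite subset of $W$.
\item There are infinite $W_0,W_1\subseteq W$ and an ordinal $\delta$, with $\beta\leq\delta<\lambda$, such that $x<y$ and $\Delta(x,y)=\delta$ whenever $x\in W_0$ and $y\in W_1$.
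\end{enumerate}
\end{lemma}

\begin{proof}
For infinite $W\subseteq X$, let $\lambda(W)$ be the least ordinal greater than $\Delta(x,y)$ for all distinct $x,y\in W$. Choose $Z$ with $\lambda=\lambda(Z)$ as small as possible. Then $\lambda(W)=\lambda$ for all infinite $W\subseteq Z$. If $x\longmapsto x\rest\beta$ were injective on an infinite $W'\subseteq W$, we would have $\lambda(W')\leq\beta$. So (a) follows from Lemma~\ref{fibres}.

For (b), we may assume by (a) that all members of $W$ agree below $\beta$. Given $x\in W$, let $f(x)$ be the least $\gamma\leq\alpha$ such that $\{y\in W\mid y\rest\gamma=x\rest\gamma\}$ is finite. By Lemma~\ref{fibres}, $f$ has a constant value $\gamma$ on an infinite $W'\subseteq W$. Only finitely many members of $W'$ can share their restriction to $\gamma$, so there are $x_0<x_1<x_2$ in $W'$ with distinct restrictions to $\gamma$. The ordinals $\Delta(x_0,x_1)$ and $\Delta(x_1,x_2)$ are distinct, and both are less than $\gamma$ and less than $\lambda$. Let $\delta=\Delta(x_i,x_{i+1})$ be the smaller one. Then $\beta\leq\delta$ and $\delta+1<\gamma$, so the sets
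\[
W_e=\{y\in W\mid y\rest(\delta+1)=x_{i+e}\rest(\delta+1)\}\qquad(e=0,1)
\]
are infinite, as required. We also have $\beta+1\leq\delta+1<\lambda$, which shows that $\lambda$ is a limit.
\end{proof}

\begin{lemma}\label{all-patterns}
Every infinite Dedekind-finite subset of $2^\alpha$, and every nonempty perfect subset of $2^\omega$, contains finite sets of all patterns.
\end{lemma}

\begin{proof}
In the first case take $Z$ and $\lambda$ from Lemma~\ref{splitting}. Let the desired pattern list $\{0,\ldots,m-2\}$ as $g_1,\ldots,g_{m-1}$. We cut $\{0,\ldots,m-1\}$ between $g_j$ and $g_j+1$, for $j=1,\ldots,m-1$ in turn, keeping an infinite subset of $Z$ attached to each of the resulting intervals. Initially $Z$ is attached to the whole interval. When the $j$-th cut divides an interval to which $W$ is attached, apply Lemma~\ref{splitting}(b) to get $W_0,W_1$ and an ordinal $\delta_j$ larger than all the previous ones. Attach $W_0$ to the left part and $W_1$ to the right part. At the end, pick $x_i$ in the set attached to $\{i\}$. Then $x_0<\cdots<x_{m-1}$ and $\Delta(x_{g_j},x_{g_j+1})=\delta_j$, so the pattern is the desired one.

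For a perfect set the same argument works with $\lambda=\omega$, attaching nonempty relatively clopen subsets to the intervals.
\end{proof}

\begin{proposition}\label{threshold}
If $\ell<\min\{k,(n-1)!\}$, then $\rt^n(k,\ell)$ implies that every infinite subset of every $2^\alpha$ is Dedekind-infinite. Hence it implies Form 13 and, together with $\kw$, it implies $\fdf$.
\end{proposition}

\begin{proof}
Fix a map from the $(n-1)!$ patterns onto $\ell+1$, and colour each $n$-element set by the image of its pattern. By Lemma~\ref{all-patterns}, every infinite Dedekind-finite set receives all $\ell+1$ colours.
\end{proof}

\section{Models of $\zfa$}\label{zfa-models}

Fix $n\geq2$ throughout this section. The obvious way to violate $\rt^{n+1}$ is to place a random $(n+1)$-uniform hypergraph on the atoms and use finite supports. But fixing $n-1$ atoms then induces a random graph on the others, so that $\rt^2$ fails as well. To repair this, we let each atom $u$ point to a set $P(u)$ of parameters and to a set $M(u)$ whose $n$-element subsets all look alike over those parameters. Nothing is required of the $(n+1)$-element subsets of $M(u)$.

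\subsection{The models}

\begin{definition}
A \emph{system} is a linearly ordered set $B$ with a function $f$ from ordered pairs of distinct elements of $B$ to $\{0,1,2\}$ and a function $c:[B]^{n+1}\longrightarrow\omega$, subject to two axioms. Write $P(u)=\{x\mid f(u,x)=1\}$ and $M(u)=\{x\mid f(u,x)=2\}$, and call $x,y$ \emph{unrelated} if $f(x,y)=f(y,x)=0$. The axioms say that, for every $u\in B$:
\begin{enumerate}[(S1)]
\item any two distinct elements of $M(u)$ are unrelated;
\item if $s\in[P(u)\cup M(u)]^{n+1}$ and $2\leq|s\cap M(u)|\leq n$, then $c(s)=0$.
\end{enumerate}
\end{definition}

We view a system as a relational structure with the order and one relation for each nonzero value of $f$ or of $c$. Substructures of systems are systems.

Suppose that systems $B_1,B_2$ agree on $B_0=B_1\cap B_2$. A \emph{free amalgam} of them over $B_0$ is their union, with any linear order extending the two given ones, and with $f$ and $c$ equal to $0$ on all pairs and sets that meet both $B_1\setminus B_0$ and $B_2\setminus B_0$. This is a system. Indeed, in a violation of (S1) or (S2), any two of the points involved are related or lie in a common set of nonzero colour. Hence all of these points would lie in $B_1$, or all in $B_2$.

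The finite systems therefore form a Fra\"\i ss\'e class. We work in $\zfa+\ac$ with a countably infinite set $A$ of atoms, and give $A$ the structure of the Fra\"\i ss\'e limit. Thus every isomorphism between finite subsystems of $A$ extends to an automorphism (\emph{homogeneity}). Also, every finite system that extends a finite $E\subseteq A$ can be embedded in $A$ by a map that is the identity on $E$; we say that it can be \emph{realized over} $E$. Let $\mathscr G$ be the automorphism group, and $\fix(E)$ the pointwise stabilizer of $E$. Let $\mathcal R_n$ be the permutation model given by $\mathscr G$ and finite supports, as in~\cite[Chap.~4]{jech}.

For finite $E\subseteq A$ and $a\in A\setminus E$, let $O(a/E)$ be the orbit of $a$ under $\fix(E)$. It belongs to $\mathcal R_n$. It is infinite, because we can freely amalgamate any finite number of copies of $E\cup\{a\}$ over $E$ and realize the result. If $X\subseteq A$ is supported by $E$ and $a\in X\setminus E$, then $O(a/E)\subseteq X$.

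The next lemma follows the strategy used by Blass~\cite{blass-rt} for the first Fraenkel model and by Tachtsis~\cite{tachtsis} for Mostowski's model.

\begin{lemma}\label{copy-orbit}
In $\mathcal R_n$, every infinite set contains an injective image of $\omega$ or of some $O(a/E)$.
\end{lemma}

\begin{proof}
Let $E_0$ support the infinite set $X$. If $E_0$ supports every element of $X$, then $X$ is well-orderable in $\mathcal R_n$ and we are done. Otherwise, let $x\in X$ not be supported by $E_0$, and let $S$ be a support of $x$ of least size among those containing $E_0$. Pick $a\in S\setminus E_0$, and put $E=S\setminus\{a\}$ and $O=O(a/E)$. Since $S$ supports $x$, the set
\[
h=\{(\pi(a),\pi(x))\mid\pi\in\fix(E)\}
\]
is a function from $O$ to $X$. It is supported by $E$, and it is not constant, by the minimality of $S$. We show that it is injective.

Call $\{b,b'\}\in[O]^2$ \emph{free} if $E\cup\{b,b'\}$ is a free amalgam of $E\cup\{b\}$ and $E\cup\{b'\}$ over $E$. By homogeneity, $\fix(E)$ acts transitively on the free pairs. Suppose that $h(b)=h(e)$ with $b\neq e$. Freely amalgamate $E\cup\{e,b\}$ with a copy of itself over $E\cup\{e\}$, and realize the result over $E\cup\{e,b\}$. This gives $\pi\in\fix(E\cup\{e\})$ such that $\{b,\pi(b)\}$ is free, and
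\[
h(\pi(b))=\pi(h(b))=\pi(h(e))=h(e)=h(b).
\]
So $h$ is constant on one free pair, and hence on each free pair. But given any $d,d'\in O$, freely amalgamating $E\cup\{d,d'\}$ with a copy of $E\cup\{a\}$ over $E$ produces an element of $O$ that forms a free pair with each of $d,d'$. Thus $h$ is constant, a contradiction.
\end{proof}

\subsection{The truth-value of the principles in the models}

\begin{theorem}\label{rtn-holds}
$\mathcal R_n$ satisfies $\rt^n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{copy-orbit} it suffices to consider a colouring $\chi:[X]^n\longrightarrow2$ in $\mathcal R_n$ with $X\subseteq A$ infinite. Let $E$ support $X$ and $\chi$, and pick $a\in X\setminus E$. Extend the system $E\cup\{a\}$ by a new largest point $u$, with $P(u)=E$ and $M(u)=\{a\}$. Put $f(x,u)=0$ for all $x$, and $c(s)=0$ whenever $u\in s$. The axioms hold at $u$ because $|M(u)|=1$. They hold at every other point $v$ because $P(v)$ and $M(v)$ have not changed. So we may realize $u$ in $A$ over $E\cup\{a\}$. In $A$ we then have $E\subseteq P(u)$, and $Y=O(a/E\cup\{u\})$ is an infinite subset of $X\cap M(u)$ that belongs to $\mathcal R_n$.

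Let $x_1<\cdots<x_n$ and $y_1<\cdots<y_n$ be elements of $Y$. We claim that the map that fixes $E$ pointwise and sends each $x_i$ to $y_i$ is an isomorphism. All the $x_i$ and $y_i$ lie in $O(a/E)$. So the map preserves the order, and it preserves $f$ and $c$ on pairs and sets containing at most one $x_i$. By (S1), the $x_i$ are mutually unrelated, and so are the $y_i$. Finally, an $(n+1)$-element subset of $E\cup\{x_1,\ldots,x_n\}$ that contains at least two of the $x_i$ meets $M(u)$ in between $2$ and $n$ points. Its colour is $0$ by (S2), and the same applies to its image.

By homogeneity the map extends to an element of $\fix(E)$. Hence $\chi(\{x_1,\ldots,x_n\})=\chi(\{y_1,\ldots,y_n\})$, and $[Y]^n$ is monochromatic.
\end{proof}

\begin{theorem}\label{rtn-fails}
In $\mathcal R_n$, the colouring $c$ takes every value on $[Y]^{n+1}$ for every infinite $Y\subseteq A$. Moreover, $\mathcal R_n$ satisfies Form 82.
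\end{theorem}

\begin{proof}
Consider an orbit $O=O(a/E)$. Choose $b_1<\cdots<b_n$ in $O$ so that $E\cup\{b_1,\ldots,b_n\}$ is a free amalgam of $n$ copies of $E\cup\{a\}$ over $E$. Given $j<\omega$, freely amalgamate one more copy $E\cup\{x\}$ over $E$, and then change the colour of $s=\{b_1,\ldots,b_n,x\}$ to $j$.

The result is a system. Only (S2) needs checking, and only for the set $s$. Suppose that $s\subseteq P(v)\cup M(v)$ and that $s$ meets $M(v)$. Then $v\notin s$, so $v\in E$. Hence $f(v,\cdot)$ is constant on $s$, and $s\subseteq M(v)$. Since $|s|=n+1$, axiom (S2) says nothing about $s$.

Realizing these systems over $E\cup\{b_1,\ldots,b_n\}$, we see that $x\longmapsto c(\{b_1,\ldots,b_n,x\})$ maps $O\setminus\{b_1,\ldots,b_n\}$ onto $\omega$. This proves the first claim, since every infinite subset of $A$ in $\mathcal R_n$ contains such an orbit. The fibres of this map show that $\wp(O)$ is Dedekind-infinite in $\mathcal R_n$, so Form 82 follows from Lemma~\ref{copy-orbit}.
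\end{proof}

\begin{theorem}\label{bpi-fm}
$\mathcal R_n$ satisfies $\bpi$.
\end{theorem}

\begin{proof}
This is an instance of Blass's criterion~\cite{blass-groups}; we indicate the argument. A class of finite ordered structures is a \emph{Ramsey class} if, for any members $B,C$, there is a member $C'$ such that every $2$-colouring of the copies of $B$ in $C'$ is constant on those inside some copy of $C$. By the Ne\v set\v ril--R\"odl theorem (\cite{nesetril-rodl}, see also~\cite{ehn}), if a hereditary class of finite relational structures is closed under free amalgamation, then the class of all linearly ordered expansions of its members is a Ramsey class. This applies, in a finite language, to the finite systems in which $c$ is bounded by a given integer. Any two finite systems lie in one such class, so the class of all finite systems is a Ramsey class.

By~\cite[Theorem 4.7]{kpt}, $\mathscr G$ is then extremely amenable in the topology of pointwise convergence: each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. This property passes to open subgroups~\cite[Lemma 13]{bpt}, and so to every $\fix(E)$.

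Now let $\mathbb B\in\mathcal R_n$ be a nontrivial Boolean algebra supported by $E$. The group $\fix(E)$ acts on the Stone space of $\mathbb B$, computed in the ambient model of $\zfa+\ac$. The action is continuous because each element of $\mathbb B$ has an open stabilizer. A fixed point is an ultrafilter supported by $E$, and it therefore belongs to $\mathcal R_n$.
\end{proof}

\subsection{Transfer to $\zf$}

We use Pincus's transfer theorem~\cite{pincus-transfer,pincus-dc} in the form stated in~\cite[Theorem 3.1]{fb}: if a permutation model satisfies $\bpi$ together with finitely many injectively boundable statements, then the conjunction of all these statements is consistent with $\zf$. See~\cite[Sec.~3.1]{fb} for the definitions.

\begin{proof}[Proof of Theorem~\ref{main-strict}]
Both $\rt^n$ and Form 82 are injectively boundable~\cite[Secs.~3.4 and~4]{fb}. The existence of $X$ and $c$ as in the theorem is a boundable statement, since the property required of $X$ only quantifies over a fixed finite iterate of the powerset of $X\cup\omega$. It is therefore injectively boundable too. By Theorems~\ref{rtn-holds}, \ref{rtn-fails} and~\ref{bpi-fm}, these statements hold in $\mathcal R_n$ together with $\bpi$, so the transfer theorem applies. If $\ell<k$, the colouring $\min\{c,k-1\}$ refutes $\rt^{n+1}(k,\ell)$.
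\end{proof}

\section{$\rt^2$ vs.\ $\kw$}\label{sacks}

Let $V$ be a model of $\zfc$. Let $\mathbb S$ be Sacks forcing, that is, the nonempty perfect subsets of $2^\omega$ in $V$, ordered by inclusion. In an extension of $V$, a closed set from $V$ is always reinterpreted as the set of branches of its tree. Let $\mathbb P$ consist of the finite partial functions from $\omega$ to $\mathbb S$, where $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(i)\subseteq p(i)$ for all $i\in\dom(p)$.

A generic filter $G$ gives distinct reals $x_i$, $i<\omega$, such that
\[
p\in G\iff x_i\in p(i)\text{ for all }i\in\dom(p).
\]
(For the implication from right to left, note that every perfect set can be shrunk so as to be contained in, or disjoint from, a given closed set.) Put $A=\{x_i\mid i<\omega\}$. By genericity, $A\cap S$ is infinite for every $S\in\mathbb S$.

Permutations of $\omega$ act on $\mathbb P$ by permuting coordinates. Let $\mathcal M$ be the symmetric extension determined by this action and finite supports, as in~\cite[Chap.~5]{jech}. A finite $E\subseteq\omega$ \emph{supports} a hereditarily symmetric name if every $\pi\in\fix(E)$ fixes the name, and it supports $z\in\mathcal M$ if it supports some name for $z$. We identify $d<\omega$ with $\{0,\ldots,d-1\}$, and write $A_d=\{x_i\mid i\geq d\}$. We use three standard facts.
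\begin{enumerate}[(F1)]
\item If $p$ forces a statement about names supported by $E$, then so does $p\rest E$.
\item The set $A$ and all elements of $V$ have empty support. A set definable in $\mathcal M$ from parameters supported by $E$ is supported by $E$.
\item Suppose that $d$ supports $R$, and that $(a_1,\ldots,a_r)\in R$ for distinct $a_1,\ldots,a_r\in A_d$. Then there are pairwise disjoint $S_1,\ldots,S_r\in\mathbb S$, with $a_t\in S_t$, such that $\prod_t(S_t\cap A_d)\subseteq R$. Each $S_t$ can be taken inside any given member of $\mathbb S$ containing $a_t$.
\end{enumerate}
For (F1), if some $q\leq p\rest E$ forced the negation, we could move $\dom(q)\setminus E$ off $\dom(p)$ by an element of $\fix(E)$, making the two conditions compatible. For (F3), write $a_t=x_{i_t}$ and take $p\in G$ with domain $d\cup\{i_1,\ldots,i_r\}$ that forces the tuple into $R$ and whose values $S_t=p(i_t)$ are small enough. If $x_{j_t}\in S_t\cap A_d$ for each $t$, and $\pi\in\fix(d)$ sends each $i_t$ to $j_t$, then $\pi p\in G$ forces $(x_{j_1},\ldots,x_{j_r})$ into $R$.

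\subsection{The choice principles in $\mathcal M$}

The arguments of this subsection are those of Halpern and L\'evy~\cite{halpern-levy} for Cohen's model. It is known that they do not depend on the use of Cohen reals (see~\cite[Sec.~1.2]{stefanovic} and the references there). We include them for completeness.

\begin{lemma}\label{least-support}
Every $z\in\mathcal M$ has a least support $E(z)$.
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2$ be names for $z$ supported by $E_1,E_2$. We show that $E=E_1\cap E_2$ supports $z$. By (F1), some $p\in G$ with domain $E_1\cup E_2$ forces $\tau_1=\tau_2$.

Let $\pi\in\fix(E)$ and $q\leq p,\pi p$. Choose an injection $\sigma:E_2\longrightarrow\omega$ that is the identity on $E$ and maps $E_2\setminus E$ outside $\dom(q)$. There are permutations $\rho,\rho'$ that both agree with $\sigma$ on $E_2$, such that on $E_1$ the first is the identity and the second agrees with $\pi$. The condition $q\cup\sigma(p\rest(E_2\setminus E))$ extends $q$, $\rho p$ and $\rho'p$. Therefore it forces
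\[
\tau_1=\rho\tau_1=\rho\tau_2=\rho'\tau_2=\rho'\tau_1=\pi\tau_1.
\]
By density, $(\pi\tau_1)^G=z$ whenever $\pi\in\fix(E)$ and $\pi p\in G$. Now
\[
\tau=\{(\pi\vartheta,q)\mid\pi\in\fix(E),\ (\vartheta,r)\in\tau_1,\ q\leq\pi r,\ q\leq\pi p\}
\]
is a hereditarily symmetric name supported by $E$, and $\tau^G=\bigcup\{(\pi\tau_1)^G\mid\pi\in\fix(E),\ \pi p\in G\}=z$.
\end{proof}

\begin{proposition}\label{structure}
The following hold in $\mathcal M$.
\begin{enumerate}
\item $A$ is an infinite Dedekind-finite set of reals.
\item Every set injects into $A^{<\omega}\times\kappa$ for some ordinal $\kappa$. Hence $\kw$ holds.
\item Every infinite Dedekind-finite set contains an injective image of an infinite subset of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $f:\omega\longrightarrow A$ is injective and supported by $d$, then some $f(k)$ lies in $A_d$. The set $\{f(k)\}$ is supported by $d$, so (F3) shows that it is infinite, which is absurd.

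(2) Let $X\in\mathcal M$, and take $\gamma$ so large that every $z\in X$ has a name in $V_\gamma$ supported by $E(z)$. We may take $\gamma$ to be a limit ordinal above the rank of $\mathbb P$, so that the names in $V_\gamma$ are closed under permutations. In $V$, enumerate as $\langle(m_\xi,\vartheta_\xi)\mid\xi<\kappa\rangle$ all pairs consisting of an integer and a hereditarily symmetric name in $V_\gamma$ supported by it. For permutations $\pi$ of $\omega$, put
\[
e(\xi,\langle x_{\pi(0)},\ldots,x_{\pi(m_\xi-1)}\rangle)=(\pi\vartheta_\xi)^G.
\]
This is well defined. Its natural name is invariant under all permutations, so $e\in\mathcal M$. The value $e(\xi,\bar a)$ is supported by the indices of the entries of $\bar a$. Hence, for $z\in X$, the shortest tuples $\bar a$ such that $z=e(\xi,\bar a)$ for some $\xi$ are exactly the enumerations of $\{x_i\mid i\in E(z)\}$. Send $z$ to the lexicographically increasing one, paired with the least suitable $\xi$. This injection is definable from $e$ and $X$, so it lies in $\mathcal M$. Finally, $A^{<\omega}\times\kappa$ injects into $2^\omega\times\kappa$, and hence into $2^{\omega+\kappa}$.

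(3) By (2) and Lemma~\ref{fibres}, we may assume that the set is contained in $A^m\times\{\xi\}$ for some $m,\xi$, and that each of the $m$ coordinate maps is constant or injective on it. At least one of them must be injective.
\end{proof}

We use the Halpern--L\"auchli theorem~\cite[Theorem 1]{halpern-lauchli} in the following weak form. Let $\mathcal T_1,\ldots,\mathcal T_m$ be rooted, finitely branching trees of height $\omega$ without terminal nodes, and colour $\prod_i\mathcal T_i$ with two colours. Then there are nodes $t_i\in\mathcal T_i$, all on the same level, and sets $H_i\subseteq\mathcal T_i$ such that $\prod_iH_i$ is monochromatic and every immediate successor of $t_i$ has an extension (not necessarily proper) in $H_i$.

\begin{proposition}\label{bpi-sacks}
$\mathcal M$ satisfies $\bpi$.
\end{proposition}

\begin{proof}
Let $\mathbb B\in\mathcal M$ be a nontrivial Boolean algebra supported by $d$. By enumerating sufficiently many names in $V$, we get a transfinite sequence in $\mathcal M$, supported by $d$, that lists all subsets of $\mathbb B$ supported by $d$. Run through this sequence, adding each set to the ideal generated so far whenever the result is still proper. The final ideal $I$ is supported by $d$, and we show that it is prime. Replacing $\mathbb B$ by $\mathbb B/I$, we may assume that
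\begin{itemize}
\item[$(*)$] every subset of $\mathbb B$ that is supported by $d$ and has a nonzero element contains a finite set with join $1$,
\end{itemize}
and we must show that $\mathbb B=\{0,1\}$.

Suppose that $\tau^G\in\mathbb B\setminus\{0,1\}$, where $\tau$ is supported by $d+m$ and $m\geq1$. For $\pi\in\fix(d)$, put $b(x_{\pi(d)},\ldots,x_{\pi(d+m-1)})=(\pi\tau)^G$. The function $b$ is in $\mathcal M$ and is supported by $d$. By (F3) there are disjoint $T_1,\ldots,T_m\in\mathbb S$ such that $b$ maps $\prod_i(T_i\cap A_d)$ into $\mathbb B\setminus\{0,1\}$.

In $V[G]$ we construct trees $\mathcal T_i$ with roots $T_i$. Each level is a finite, pairwise disjoint subfamily of $\mathbb S$, and the immediate successors of a node are the members of the next level contained in it. We ensure the following.
\begin{itemize}
\item[$(\dagger)$] Suppose that $S_i\in\mathcal T_i$ $(1\leq i\leq m)$ are on the same level, and that $F_i\subseteq A_d\cap S_i$ is finite and meets every immediate successor of $S_i$. Then both $\{b(\bar a)\mid\bar a\in\prod_iF_i\}$ and $\{\neg b(\bar a)\mid\bar a\in\prod_iF_i\}$ have join $1$.
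\end{itemize}
Given one level, apply $(*)$ to each of the finitely many choices of $S_1,\ldots,S_m$ on it. This gives, for each choice, finitely many tuples in $\prod_i(S_i\cap A_d)$ on which the values of $b$ have join $1$ and the values of $\neg b$ have join $1$. Let $a_1,\ldots,a_r$ be all the reals that occur in these tuples. The conjunction of these finitely many equations is a relation on $(a_1,\ldots,a_r)$ supported by $d$. By (F3), there are disjoint perfect sets around the $a_t$, each inside the node that contains $a_t$, such that the equations remain true when each $a_t$ is replaced by any point of $A_d$ in its set. These sets form the next level. Every node gets a successor, and $(\dagger)$ holds.

Still in $V[G]$, choose an ultrafilter $\mathcal U$ on $\mathbb B$, and a point $a(S)\in S\cap A_d$ for each node $S$. Colour $(S_1,\ldots,S_m)$ according to whether $b(a(S_1),\ldots,a(S_m))\in\mathcal U$. The Halpern--L\"auchli theorem yields sets $F_i$ as in $(\dagger)$ such that $\mathcal U$ contains either none of the $b(\bar a)$ or none of the $\neg b(\bar a)$, for $\bar a\in\prod_iF_i$. This is impossible, since both finite families have join $1$.
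\end{proof}

\subsection{A canonical form for structures in $\mathcal M$}

We come to the step in which Sacks forcing matters. Topologize $[2^\omega]^r$ by identifying each set with its increasing enumeration. Blass's theorem~\cite{blass-perfect}, which for $r\leq3$ is due to Galvin, states in $\zfc$ that, if $P\subseteq2^\omega$ is a nonempty perfect set and $\chi$ is a continuous colouring of $[P]^r$ with finitely many colours, then $\chi$ takes at most $(r-1)!$ values on $[Q]^r$ for some nonempty perfect $Q\subseteq P$.

The pattern is itself a continuous colouring, and by Lemma~\ref{all-patterns} it takes $(r-1)!$ values on every such $Q$. Applying Blass's theorem to the product of $\chi$ and the pattern, we can therefore choose $Q$ so that \emph{on $[Q]^r$ the value of $\chi$ depends only on the pattern}.

\begin{definition}
Let $\mathcal L$ be a finite relational language. A \emph{tree definition} $\Phi$ of $\mathcal L$ assigns to each $r$-ary symbol of $\mathcal L$ a quantifier-free formula of the language $\{<,D\}$ in $r$ variables. For $X\subseteq2^\alpha$, we write $\Phi(X)$ for the $\mathcal L$-structure that these formulas define on $X$.
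\end{definition}

\begin{theorem}\label{canonical}
In $\mathcal M$, let $\mathfrak A$ be an $\mathcal L$-structure on an infinite set $Z\subseteq A$. Then there are an infinite $Y\subseteq Z$, an injection $h:Y\longrightarrow2^\omega$ and a tree definition $\Phi$ such that $h$ is an isomorphism from $\mathfrak A\rest Y$ onto $\Phi(h[Y])$.
\end{theorem}

\begin{proof}
Let $n\geq1$ bound the arities in $\mathcal L$. Choose $d$ that supports $Z$ and names $\dot R$ for all the relations of $\mathfrak A$. By (F3) there is $T\in\mathbb S$ with $T\cap A_d\subseteq Z$.

Call a condition with domain $d+m$ \emph{decisive} if it decides, for each $\dot R$ and each tuple with entries among $\dot x_d,\ldots,\dot x_{d+m-1}$, whether the tuple belongs to $\dot R$. In other words, it decides the atomic diagram of $(\dot x_d,\ldots,\dot x_{d+m-1})$. By (F1), every condition with domain $d+m$ has a decisive extension with the same domain.

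\emph{Step 1: fusion.} Work in $V$, and let $(S_0,\ldots,S_{d-1})$ be an arbitrary condition with domain $d$. Put $S_d=T$. We construct sets $C_j(s)\in\mathbb S$, for $j\leq d$ and $s\in2^{<\omega}$, such that:
\begin{enumerate}[(i)]
\item $C_j(\varnothing)\subseteq S_j$, the sets $C_j(s^\frown0)$ and $C_j(s^\frown1)$ are disjoint subsets of $C_j(s)$, and all members of $C_j(s)$ have the same first $|s|$ digits;
\item if $1\leq m\leq n$ and $s_0<\cdots<s_{d+m-1}$ are sequences of the same length, then the condition
\[
\big(C_0(s_0),\ldots,C_{d-1}(s_{d-1}),\ C_d(s_d),\ldots,C_d(s_{d+m-1})\big)
\]
is decisive.
\end{enumerate}
At each level, first split the sets of the previous level so that (i) holds. Then shrink the new sets finitely many times, once for each requirement in (ii). Later shrinking does not destroy a requirement already met.

For $1\leq m\leq n$ and reals $y_0<\cdots<y_{d+m-1}$, let $\chi_m(\{y_0,\ldots,y_{d+m-1}\})$ be the diagram decided by the condition in (ii) with $s_i=y_i\rest l$, for any $l$ that makes these restrictions distinct. By (i) this does not depend on $l$. So $\chi_m$ is a continuous colouring of $[2^\omega]^{d+m}$ with finitely many colours.

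\emph{Step 2: separating the parameters.} Apply Blass's theorem $n$ times to obtain a nonempty perfect $Q$ on which each $\chi_m$ depends only on the pattern. Choose $l_0$ and $t_0<\cdots<t_d$ in $2^{l_0}$ such that the sets $Q_j=\{y\in Q\mid t_j\subseteq y\}$ are nonempty. Suppose that $y_j\in Q_j$ for $j<d$, and that $z_1<\cdots<z_m$ are in $Q_d$. In the set
\[
\{y_0<\cdots<y_{d-1}<z_1<\cdots<z_m\},
\]
the first $d$ meets of consecutive elements are the fixed sequences $t_j\wedge t_{j+1}$, which have length less than $l_0$. All the remaining ones have length at least $l_0$. Consequently,
\begin{equation}\label{only-pattern}
\chi_m(\{y_0,\ldots,y_{d-1},z_1,\ldots,z_m\})\text{ depends only on the pattern of }\{z_1,\ldots,z_m\}.
\end{equation}
For $j\leq d$, put
\[
S_j^*=\bigcap_{l<\omega}\ \bigcup\{C_j(y\rest l)\mid y\in Q_j\}.
\]
By (i), this is a subset of $S_j$ homeomorphic to $Q_j$, so $S_j^*\in\mathbb S$. Since $(S_0,\ldots,S_{d-1})$ was arbitrary, the conditions $(S_0^*,\ldots,S_{d-1}^*)$ obtained in this way are dense among those with domain $d$. We may therefore fix an instance of the whole construction, in $V$, for which this condition belongs to $G$.

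\emph{Step 3: the subset.} Let $Y=A_d\cap S_d^*$. This is an infinite subset of $Z$, and it belongs to $\mathcal M$. For $a\in Y$, let $h(a)$ be the unique real $y$ such that $a\in C_d(y\rest l)$ for all $l$. Then $h\in\mathcal M$, and $h$ is injective by (i).

Let $1\leq m\leq n$ and $a_1,\ldots,a_m\in Y$, with $h(a_1)<\cdots<h(a_m)$. Choose $l\geq l_0$ such that the $h(a_i)\rest l$ are distinct. Since $a_i\in S_d^*$, there are ground-model reals $z_i\in Q_d$ with $z_i\rest l=h(a_i)\rest l$. Since $x_j\in S_j^*$ for $j<d$, there are ground-model reals $y_j\in Q_j$ with $x_j\in C_j(y_j\rest l)$.

Consider the condition that assigns $C_j(y_j\rest l)$ to each $j<d$ and $C_d(z_i\rest l)$ to the index of each $a_i$. It belongs to $G$, and it is the image of one of the conditions in (ii) under an element of $\fix(d)$. Hence the atomic diagram of $(a_1,\ldots,a_m)$ in $\mathfrak A$ is $\chi_m(\{y_0,\ldots,y_{d-1},z_1,\ldots,z_m\})$. By~\eqref{only-pattern} this depends only on the pattern of $\{z_1,\ldots,z_m\}$, which is the pattern of $\{h(a_1),\ldots,h(a_m)\}$.

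It follows that whether a relation of $\mathfrak A$ holds of a tuple from $Y$ depends only on the $\{<,D\}$-diagram of the image of the tuple under $h$. There are finitely many such diagrams, each given by a quantifier-free formula. Taking the appropriate disjunctions yields $\Phi$.
\end{proof}

\section{Ramsey-like statements}\label{ramsey-like}

\begin{definition}
Let $\varphi,\psi$ be universal sentences of a finite relational language $\mathcal L$. The Ramsey-like statement $\mathsf R(\varphi,\psi)$ says that every infinite $\mathcal L$-structure satisfying $\varphi$ has an infinite substructure satisfying $\psi$. The pair $(\varphi,\psi)$ is \emph{tree-valid} if, for every tree definition $\Phi$ of $\mathcal L$,
\[
\Phi(2^\omega)\vDash\varphi\quad\Longrightarrow\quad\Phi(2^\omega)\vDash\psi.
\]
\end{definition}

Tree-validity is a finite condition. Up to equivalence there are only finitely many tree definitions of $\mathcal L$, and they can be listed effectively. A universal sentence with $r$ variables holds in $\Phi(2^\omega)$ if and only if it holds in $\Phi(F)$ for one set $F$ of each size up to $r$ and each pattern. Thus tree-validity is decidable, and it is absolute between models of $\zf$ with the same natural numbers.

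\begin{theorem}\label{dichotomy}\hfill
\begin{enumerate}
\item If $(\varphi,\psi)$ is tree-valid, then $\mathsf R(\varphi,\psi)$ holds in $\mathcal M$.
\item If $(\varphi,\psi)$ is not tree-valid, then, in $\zf$, $\mathsf R(\varphi,\psi)$ implies that every infinite subset of every $2^\alpha$ is Dedekind-infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{all-patterns}, $\zf$ proves the following.
\begin{itemize}
\item[$(\ddagger)$] If $X\subseteq2^\alpha$ is infinite and Dedekind-finite, then $\Phi(X)$ and $\Phi(2^\omega)$ have the same finite substructures up to isomorphism, and so they satisfy the same universal sentences.
\end{itemize}

(1) Work in $\mathcal M$, and let $\mathfrak A$ be an infinite structure satisfying $\varphi$. It suffices to find an infinite substructure $\mathfrak B$ and a tree definition $\Phi$ such that $\mathfrak B$ and $\Phi(2^\omega)$ satisfy the same universal sentences. Indeed, $\mathfrak B$ inherits $\varphi$ from $\mathfrak A$, so tree-validity then gives $\mathfrak B\vDash\psi$.

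If $\mathfrak A$ is Dedekind-infinite, then Ramsey's theorem for $\omega$ gives distinct elements $a_0,a_1,\ldots$ such that the diagram of a tuple of them depends only on the order type of its indices. Let $\mathfrak B$ be the substructure on these elements. Its relations are defined from the order of the indices by a tree definition $\Phi$ that does not mention $D$. Then $\mathfrak B$ and $\Phi(2^\omega)$ have the same finite substructures.

If $\mathfrak A$ is Dedekind-finite, then by Proposition~\ref{structure}(3) we may assume that its domain is an infinite subset of $A$. Take $Y$, $h$ and $\Phi$ from Theorem~\ref{canonical}, and put $\mathfrak B=\mathfrak A\rest Y$. The set $h[Y]$ is infinite and Dedekind-finite, so $(\ddagger)$ applies.

(2) Choose $\Phi$ such that $\Phi(2^\omega)$ satisfies $\varphi$ but not $\psi$. If $X\subseteq2^\alpha$ is infinite and Dedekind-finite, then so is each infinite $Y\subseteq X$. By $(\ddagger)$, $\Phi(X)$ satisfies $\varphi$, while no infinite substructure $\Phi(Y)$ satisfies $\psi$. So $\mathsf R(\varphi,\psi)$ fails.
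\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-max}]
By Propositions~\ref{structure} and~\ref{bpi-sacks}, $\mathcal M$ satisfies $\bpi$ and $\kw$ but not Form 13. By Theorem~\ref{dichotomy}, the first alternative occurs for tree-valid pairs and the second for all other pairs. The alternatives are mutually exclusive, and tree-validity is decidable.
\end{proof}

\begin{corollary}\label{factorial}
$\mathcal M$ satisfies $\rt^n(k,(n-1)!)$ for all $n$ and $k$. In particular, it satisfies $\rt^2$.
\end{corollary}

\begin{proof}
Use $k$ symbols of arity $n$. Let $\varphi$ say that they describe a $k$-colouring of the $n$-element sets, and let $\psi$ say that no $(n-1)!+1$ sets have pairwise different colours. Both sentences are universal. In a colouring given by a tree definition, the colour of a set depends only on its pattern. So the pair is tree-valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-kw}]
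Part (1) follows from Proposition~\ref{threshold}, since $(n-1)!>1$ for $n\geq3$, and from the fact that $\fdf$ implies every $\rt^n$. The model $\mathcal M$ witnesses part (2), by Corollary~\ref{factorial} and part (1). One direction of (3) is Proposition~\ref{threshold}. For the other, $\rt^n(k,\ell)$ is trivially true if $\ell\geq k$, and it holds in $\mathcal M$ if $\ell\geq(n-1)!$.
\end{proof}

\section{The Boolean forms of $\hind$}\label{boolean}

We recall the principles studied in~\cite{fb}. The statement $\hind$ says that, for each infinite $X$ and each $2$-colouring of $[X]^{<\omega}$, some infinite family of pairwise disjoint finite subsets of $X$ has all of its nonempty finite unions in one colour. The statement $\hind_m(k)$ says that, for each infinite $X$ and each $k$-colouring of $[X]^{<\omega}$, some infinite $Y\subseteq[X]^{<\omega}$ has all symmetric differences of between $1$ and $m$ distinct members in one colour. For $k\geq2$ one has $\fdf\Rightarrow\hind\Rightarrow\hind_3(k)\Rightarrow\hind_2(k)$ and $\rt^2\Rightarrow\hind_2(k)$; see~\cite[Secs.~2 and~5]{fb}.

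In~\cite[Question 5.1]{fb} it is asked whether $\hind_3(k)$ is equivalent to $\hind$. We show that it is in the presence of $\kw$.

\begin{theorem}\label{ht3}
In $\zf$, $\hind_3(2)$ implies that every infinite subset of every $2^\alpha$ is Dedekind-infinite.
\end{theorem}

\begin{proof}
Suppose that $2^\alpha$ has an infinite Dedekind-finite subset, and take $Z$ and $\lambda$ from Lemma~\ref{splitting}. Given a finite $F\subseteq Z$ with at least three elements, let $u<v$ be the two elements whose meet is $\prec$-greatest. Take $w\in F\setminus\{u,v\}$ with $\Delta(u,w)$ as large as possible. Put $c(F)=0$ if $w<u$, and $c(F)=1$ otherwise. This does not depend on the choice of $w$, because the digit of $u$ at $\Delta(u,w)$ determines whether $w<u$. Give smaller sets the colour $0$.

Let $Y\subseteq[Z]^{<\omega}$ be infinite. We find two symmetric differences of three distinct members of $Y$ that have different colours, and for this purpose we may shrink $Y$ freely. The set $Y$ is linearly orderable. It is also Dedekind-finite, since the union of an injective $\omega$-sequence of finite subsets of $Z$ would be infinite and well-orderable. By Lemma~\ref{fibres} we may assume that:
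\begin{itemize}
\item all $y\in Y$ have the same size $m$, say $y=\{y_0<\cdots<y_{m-1}\}$;
\item each map $y\longmapsto y_i$ is constant or injective;
\item each $\Delta(y_i,y_{i+1})$ is independent of $y$.
\end{itemize}
Let $I\neq\varnothing$ be the set of injective coordinates. Choose $\beta<\lambda$ above all the $\Delta(y_i,y_{i+1})$. By Lemma~\ref{splitting}(a), we may also assume that each $y_i\rest\beta$ is independent of $y$. Then, for all $y,z\in Y$,
\begin{equation}\label{separated}
y_i\rest\beta=z_j\rest\beta\iff i=j.
\end{equation}

Next we find infinite $Y^0,\ldots,Y^{|I|}\subseteq Y$ and $\gamma$ with $\beta\leq\gamma<\lambda$ such that, for each $i\in I$, the map $y\longmapsto y_i\rest\gamma$ has a constant value $s_i^a$ on $Y^a$, and $s_i^a\neq s_i^b$ for $a\neq b$. Start with all $Y^a$ equal to $Y$, and treat each $i\in I$ and each pair $a<b$ in turn. By Lemma~\ref{splitting}(b), $Y^a$ has two infinite subfamilies whose $i$-th coordinates split from each other at some level $\delta<\lambda$. By Lemma~\ref{splitting}(a), shrink $Y^b$ so that $y_i\rest(\delta+1)$ is constant on it. On at least one of the two subfamilies of $Y^a$, the restriction $y_i\rest(\delta+1)$ has a different constant value; replace $Y^a$ by that subfamily. At the end, take $\gamma<\lambda$ above $\beta$ and all the levels $\delta$ used, and apply Lemma~\ref{splitting}(a) to each coordinate of each family.

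Choose distinct $y^a,z^a\in Y^a$ for each $a$. For $a\neq b$, let $F_{ab}=y^a\bigtriangleup z^a\bigtriangleup y^b$. By~\eqref{separated}, this set consists of the constant coordinates together with the three distinct points $y^a_i,z^a_i,y^b_i$ for each $i\in I$. The only pairs in $F_{ab}$ that agree below $\gamma$ are the pairs $\{y_i^a,z_i^a\}$ with $i\in I$. Hence $\{u,v\}$ is one of these, for an index $i=i(a)$ that depends only on $a$. By~\eqref{separated} again, $w=y_i^b$. Thus
\[
c(F_{ab})=0\iff s^b_{i(a)}<s^a_{i(a)}.
\]
There are $|I|+1$ values of $a$, so $i(a)=i(b)$ for some $a\neq b$. For these indices, $c(F_{ab})\neq c(F_{ba})$.
\end{proof}

\begin{corollary}
In $\zf+\kw$, the principles $\hind_3(k)$ (for any $k\geq2$), $\hind$, $\rt^3$ and $\fdf$ are equivalent. None of them follows from $\zf+\bpi+\kw+(\forall k)\hind_2(k)$.
\end{corollary}

\begin{proof}
The equivalences follow from Theorems~\ref{main-kw}(1) and~\ref{ht3}, together with the implications recalled above. The model $\mathcal M$ satisfies $\rt^2$, and hence every $\hind_2(k)$, but it does not satisfy $\fdf$.
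\end{proof}

Theorem~\ref{main-max} decides which Ramsey-like statements imply Form 13, but it does not compare two such statements with each other. We end with two problems in that direction.

\begin{question}
Is there an algorithm that decides whether one Ramsey-like statement implies another in $\zf+\bpi$?
\end{question}

\begin{question}
In $\zf+\kw$, does $\rt^2$ imply $\rt^n(k,(n-1)!)$ for all $n$ and $k$?
\end{question}

\end{document}
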